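# Principal Lyapunov Exponents and Principal Floquet Spaces of Random Parabolic Equations and Delay Systems: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract** Mierczyński and Shen proved that random linear parabolic equations and cooperative systems of random linear delay equations have generalized principal Floquet subspaces and generalized principal Lyapunov exponents. We give a short self-contained proof, which also yields their theorems on entire positive solutions and on exponential separation. One order inequality, obtained by repeatedly subtracting a multiple of one positive solution from another, produces the Floquet vector, the dual vector and the separation. Neither the Hilbert projective metric nor a multiplicative ergodic theorem is used, and several of the original hypotheses turn out to be unnecessary.

## 1 Introduction

This paper gives a simpler proof of the main results of Mierczyński and Shen [14], which extend the theory of principal eigenvalues to two classes of random evolution equations.

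For a positive linear random dynamical system one expects the largest growth rate to be attained along an invariant family of lines spanned by positive vectors. For random matrices this was established by Arnold, Gundlach and Demetrius [2] and by Hennion [5]. A theory in ordered Banach spaces was developed in [13]. In [14] it was applied to the parabolic equation

$$
\partial_t u=\partial_i\big(a_{ij}(\theta_t\omega,x)\partial_j u+a_i(\theta_t\omega,x)u\big)+b_i(\theta_t\omega,x)\partial_i u+c_0(\theta_t\omega,x)u,\qquad x\in D, \tag{1.1}
$$

with one of the boundary conditions

$$
u=0\quad\text{(Dirichlet)},\qquad (a_{ij}\partial_j u+a_iu)\nu_i+d_0u=0\quad\text{(Robin)}, \tag{1.2}
$$

and to the delay system

$$
u'(t)=A(\theta_t\omega)u(t)+B(\theta_t\omega)u(t-1),\qquad u(t)\in\mathbb R^N. \tag{1.3}
$$

Here $(\theta_t)$ is an ergodic flow, $\nu$ is the outer unit normal, and repeated indices in (1.1) and (1.2) are summed.

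We prove the five main theorems of [14] and keep their numbers.

1. If the top Lyapunov exponent is finite, nontrivial entire positive solutions exist (Theorems 3.1 and 4.1).
2. Under a focusing or irreducibility condition, there are generalized principal Floquet subspaces and a generalized principal Lyapunov exponent, possibly equal to $-\infty$ (Theorems 3.2 and 4.2). This is the central result.
3. Under a further integrability condition, the parabolic problem admits a generalized exponential separation (Theorem 3.3).

The original proofs rest on [13]. There, entire orbits come from the multiplicative ergodic theorem of Lian and Lu [9]. Floquet vectors come from Birkhoff's contraction theorem for the Hilbert metric, applied both to the system and to its dual. The present proof differs in four ways.

- The elementary Lemma 2.2 replaces the projective metric. It constructs the dual vector together with the separation estimate, so no assumption on the dual system and no integrability of the focusing constant is needed.
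- The hypotheses of Theorem 3.3 force the exponent to be finite. Temperedness of the projections then follows by subtracting two equal growth rates.
- Entire positive orbits are obtained from Fatou's lemma and a diagonal argument.
- For (1.3), an integrating factor makes all coordinates of a positive solution nondecreasing. Focusing then takes a few lines, and one argument covers both cases considered in [14].

The only ergodic theorem we use is Kingman's. No result of [13] or [14] is used.

Several ingredients have a history. The subtraction in Lemma 2.2 is the classical device behind Doeblin's argument and behind the decay of oscillation under a Harnack inequality. Húska, Poláčik and Safonov [6] derived exponential separation from a Harnack inequality for quotients, for equations with bounded coefficients. Closest in spirit is Ligonnière [10], who, following Bansaye, Cloez and Gabriel [3], treats random products of kernels without the Hilbert metric, by means of auxiliary Markov operators. The nested sets in our construction of the Floquet vector appear in [5] and in Rosati [15]. Neither [10] nor [15] needs a moment condition for the contraction. Mierczyński, Novo and Obaya [11] observed that focusing implies a form of dual focusing. Finally, the choice of times in the proof of Theorem 2.1 is a weak form of a lemma of Karlsson and Margulis [7], which we prove directly.

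Section 2 contains the abstract results and their proofs. Sections 3 and 4 verify their hypotheses for (1.1)+(1.2) and for (1.3).

## 2 General Theory

We first fix the setting, and then state and prove three general theorems.

### 2.1 Notions, Assumptions, and Definitions

Let $(\theta_t)_{t\in\mathbb R}$ be a measurable, measure-preserving, ergodic flow on a probability space $(\Omega,\mathfrak F,\mathbb P)$. A set is *invariant* if every $\theta_t$ maps it onto itself. We write $\mathbb E$ for the integral with respect to $\mathbb P$, and

$$
I_t\varphi(\omega):=\int_0^t\varphi(\theta_\tau\omega)\,d\tau .
$$

For $\varphi$ of constant sign, Tonelli's theorem gives $\mathbb E I_t\varphi=t\,\mathbb E\varphi$.

Let $X$ be a separable Banach lattice with cone $X^+$ and $\dim X\ge2$. A *measurable linear skew-product semiflow* on $X$ is a family of bounded linear operators $U_\omega(t)$, $t\ge0$, such that $(t,\omega,u)\mapsto U_\omega(t)u$ is measurable and

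$$
U_\omega(0)=\mathrm{Id},\qquad U_\omega(s+t)=U_{\theta_s\omega}(t)U_\omega(s).
$$

Measurability in $\omega$ and continuity in $(t,u)$ together imply joint measurability [1, Lemma 4.51]. By separability, $\|U_\omega(t)\|$ is measurable. The *dual* semiflow $U^*_\omega(t):=(U_{\theta_{-t}\omega}(t))^*$ covers the reversed flow.

An *entire orbit* of $U_\omega$ is a map $v:\mathbb R\to X$ with $v(s+t)=U_{\theta_s\omega}(t)v(s)$ for $s\in\mathbb R$ and $t\ge0$. For $U^*_\omega$ the condition is $v^*(s+t)=U^*_{\theta_{-s}\omega}(t)v^*(s)$.

Our assumptions are the following.

**(H1)** (Positivity) *$U_\omega(t)X^+\subset X^+$ for all $\omega$ and $t\ge0$.*

**(H2)** (Growth) *There is an integrable $g\ge0$ such that $\ln\|U_\omega(t)\|\le I_tg(\omega)<\infty$ for all $\omega$ and $t\ge0$.*

**(H3)** (Focusing) *There are $T>0$, a unit vector $\mathbf e\in X^+$ and a measurable $\varkappa:\Omega\to[1,\infty)$ such that, for all $\omega$ and $u\in X^+\setminus\{0\}$,*

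$$
\beta(\omega,u)\,\mathbf e\le U_\omega(T)u\le\varkappa(\omega)\beta(\omega,u)\,\mathbf e\qquad\text{for some }\beta(\omega,u)>0 .
$$

We put $\beta(\omega,0):=0$. Under (H1) we have $|U_\omega(t)u|\le U_\omega(t)|u|$, so operator norms can be computed on $X^+$. Under (H3), a nonzero $u\in X^+$ is not annihilated by any $U_\omega(nT)$, and hence not by any $U_\omega(t)$. Set

$$
\tilde\lambda_1:=\inf_{n\ge1}\frac1n\,\mathbb E\ln\|U_\omega(n)\|\in[-\infty,\infty),\qquad
\sigma_0:=\frac1T\,\mathbb E\,\varkappa^{-2}>0. \tag{2.1}
$$

Lemma 2.1 below shows that $\frac1t\ln\|U_\omega(t)\|\to\tilde\lambda_1$ almost everywhere under (H2).

### 2.2 General Theorems

**Theorem 2.1** (Entire positive orbits) *Assume* (H1) *and* (H2). *If every $U_\omega(1)$ is compact and $\tilde\lambda_1>-\infty$, then for a.e. $\omega$ there is an entire orbit $v:\mathbb R\to X^+$ of $U_\omega$ with $\|v(0)\|=1$.*

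If the operators $U_\omega(1)$ are also injective, such an orbit clearly vanishes nowhere.

**Theorem 2.2** (Generalized principal Floquet subspaces and Lyapunov exponent) *Assume* (H1)–(H3). *There are an invariant set $\tilde\Omega$ of full measure and unit vectors $w(\omega)\in X^+$, $w^*(\omega)\in(X^*)^+$, with $w$ and all the functions $\langle u,w^*(\cdot)\rangle$ measurable, such that the following hold for every $\omega\in\tilde\Omega$.*

(i) *For $t\ge0$ there are $\rho_t(\omega),\rho^*_t(\omega)>0$ with*

$$
U_\omega(t)w(\omega)=\rho_t(\omega)w(\theta_t\omega),\qquad U^*_\omega(t)w^*(\omega)=\rho^*_t(\omega)w^*(\theta_{-t}\omega).
$$

*For $t<0$ we put $\rho_t(\omega):=1/\rho_{-t}(\theta_t\omega)$ and $\rho^*_t(\omega):=1/\rho^*_{-t}(\theta_{-t}\omega)$.*

(ii) *All entire orbits $v:\mathbb R\to X^+\setminus\{0\}$ of $U_\omega$ and $v^*:\mathbb R\to(X^*)^+\setminus\{0\}$ of $U^*_\omega$ have the form*

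$$
v(t)=\|v(0)\|\rho_t(\omega)w(\theta_t\omega),\qquad v^*(t)=\|v^*(0)\|\rho^*_t(\omega)w^*(\theta_{-t}\omega).
$$

(iii) *We have*

$$
\tilde\lambda_1=\lim_{t\to\pm\infty}\frac{\ln\rho_t(\omega)}t=\mathbb E\ln\rho_1=\lim_{t\to\pm\infty}\frac{\ln\rho^*_t(\omega)}t=\mathbb E\ln\rho^*_1 .
$$

(iv) *For $u\in X^+\setminus\{0\}$,*

$$
\lim_{t\to\infty}\frac{\ln\|U_\omega(t)u\|}t=\lim_{t\to\infty}\frac{\ln\|U_\omega(t)\|}t=\tilde\lambda_1 .
$$

*Consequently $\limsup_{t\to\infty}\frac1t\ln\|U_\omega(t)u\|\le\tilde\lambda_1$ for all $u\in X$.*

In the terminology of [13, 14], the lines $\tilde E_1(\omega):=\operatorname{span}\{w(\omega)\}$ are therefore *generalized principal Floquet subspaces*, and $\tilde\lambda_1$ is the *generalized principal Lyapunov exponent*. Put $\tilde F_1(\omega):=\ker w^*(\omega)$.

**Theorem 2.3** (Generalized exponential separation) *Assume* (H1)–(H3) *and $\tilde\lambda_1>-\infty$. Then $\tilde\Omega$ can be chosen so that the following also hold for every $\omega\in\tilde\Omega$.*

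(i) *$X=\tilde E_1(\omega)\oplus\tilde F_1(\omega)$, $\ \tilde F_1(\omega)\cap X^+=\{0\}$, and $U_\omega(t)\tilde F_1(\omega)\subset\tilde F_1(\theta_t\omega)$ for $t\ge0$.*

(ii) *The projections $\tilde P(\omega)$ onto $\tilde F_1(\omega)$ along $\tilde E_1(\omega)$ are strongly measurable and tempered. That is, $\tilde P(\cdot)u$ is measurable for each $u$, and $\frac1t\ln\|\tilde P(\theta_t\omega)\|\to0$ as $t\to\pm\infty$.*

(iii) *$\lim_{t\to\infty}\frac1t\ln\|U_\omega(t)u\|=\tilde\lambda_1$ for every $u\notin\tilde F_1(\omega)$.*

(iv) *There is a constant $\tilde\sigma\in[\sigma_0,\infty]$ such that*

$$
\lim_{t\to\infty}\frac1t\ln\frac{\|U_\omega(t)|_{\tilde F_1(\omega)}\|}{\|U_\omega(t)w(\omega)\|}=-\tilde\sigma,\qquad
\lim_{t\to\infty}\frac{\ln\|U_\omega(t)|_{\tilde F_1(\omega)}\|}t=\tilde\lambda_1-\tilde\sigma .
$$

The proofs need two lemmas. The first is the standard passage to continuous time in Kingman's theorem, which reads as follows [16, Theorem 10.1].

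*Let $S$ preserve $\mathbb P$, and let $f_n:\Omega\to[-\infty,\infty)$ be measurable, with $f_1^+$ integrable and $f_{n+m}\le f_n+f_m\circ S^n$. Then $f_n/n$ converges a.e. to an a.e. $S$-invariant function whose integral is $\inf_n\frac1n\mathbb Ef_n$.*

**Lemma 2.1** (Growth rates) *Let $f_t:\Omega\to[-\infty,\infty)$, $t\ge0$, be measurable, with*

$$
f_{s+t}\le f_s+f_t\circ\theta_s,\qquad f_t\le I_tg,
$$

*where $g$ is as in* (H2). *Then, on an invariant set of full measure,*

$$
\lim_{t\to\infty}\frac{f_t(\omega)}t=\lim_{t\to\infty}\frac{f_t(\theta_{-t}\omega)}t=\inf_{n\ge1}\frac{\mathbb Ef_n}n .
$$

*If the family is additive, that is, $f_{s+t}=f_s+f_t\circ\theta_s$, this number is $\mathbb Ef_1$.*

*Proof* Treating $f_t-I_tg$ and $-I_tg$ separately, we may assume $f_t\le0$. Then $f_{s+t}\le\min\{f_s,f_t\circ\theta_s\}$. Hence the upper and lower limits $\overline L$, $\underline L$ of $f_t/t$ can be computed along the integers, and both are nondecreasing along orbits.

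By Kingman's theorem, for a.e. $\omega$ all the numbers $\overline L(\theta_k\omega)$ and $\underline L(\theta_k\omega)$, $k\in\mathbb Z$, coincide. By monotonicity the same then holds with $k\in\mathbb R$. So these $\omega$ form an invariant set, on which the limit exists and is an invariant function. By ergodicity it equals its integral on an invariant subset of full measure.

For the second limit, apply this to $f_t\circ\theta_{-t}$ and the reversed flow. □

The second lemma is the key estimate. Put

$$
q_t(\omega):=\exp\Big(1-\frac1T\,I_t(\varkappa^{-2})(\omega)\Big).
$$

**Lemma 2.2** (Subtraction) *Assume* (H1) *and* (H3). *For any $\omega$, $t\ge0$, $u\in X^+$ and $v\in X^+\setminus\{0\}$ there is $c\ge0$ such that*

$$
0\le U_\omega(t)(u-cv)\le q_t(\omega)\,U_\omega(t)u .
$$

*Proof* For $t\le T$ take $c=0$. Let $t>T$.

Suppose that $r:=U_\omega(\tau)(u-cv)$ satisfies $0\le r\le q\,U_\omega(\tau)u$ for some $\tau,c,q\ge0$. These inequalities persist at all later times. Put $V:=U_{\theta_\tau\omega}(T)$, $z:=U_\omega(\tau)v$ and $\varkappa:=\varkappa(\theta_\tau\omega)$. By (H3),

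$$
\beta\mathbf e\le Vr\le\varkappa\beta\mathbf e,\qquad \beta'\mathbf e\le Vz\le\varkappa\beta'\mathbf e,
$$

with $\beta\ge0$ and $\beta'>0$. For $c':=\beta/(\varkappa\beta')$ this gives $\varkappa^{-2}Vr\le c'Vz\le Vr$. Therefore

$$
0\le U_\omega(\tau+T)\big(u-(c+c')v\big)\le(1-\varkappa^{-2})\,q\,U_\omega(\tau+T)u .
$$

Fix $s\in[0,T)$. Start with $c=0$ and $q=1$, and perform this step at those times $\tau=s,s+T,\dots$ that lie in $[0,t-T]$. Since $1-x\le e^{-x}$, we obtain the assertion with $e^{-\Sigma(s)}$ in place of $q_t(\omega)$, where $\Sigma(s)$ is the sum of $\varkappa^{-2}(\theta_\tau\omega)$ over these times. Finally,

$$
\int_0^T\Sigma(s)\,ds=I_{t-T}(\varkappa^{-2})(\omega)\ge I_t(\varkappa^{-2})(\omega)-T,
$$

so $e^{-\Sigma(s)}\le q_t(\omega)$ for some $s$. □

We now prove the theorems. After each use of Lemma 2.1 we restrict the flow to the invariant set that it provides.

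*Proof of Theorem 2.1* Multiplying $U_\omega(t)$ by $e^{-I_tg(\omega)}$, we may assume $\|U_\omega(t)\|\le1$. Put $m_n:=-\mathbb E\ln\|U_\omega(n)\|$. By (2.1), $0\le m_n\le n|\tilde\lambda_1|$. For $1\le k\le n$ define, almost everywhere,

$$
d_{n,k}(\omega):=\ln\frac{\|U_{\theta_{-n}\omega}(n-k)\|}{\|U_{\theta_{-n}\omega}(n)\|}\ge0,\qquad D_n:=\sum_{k=1}^n2^{-k}d_{n,k}.
$$

Since $\mathbb Ed_{n,k}=m_n-m_{n-k}$, telescoping gives

$$
\sum_{n=k}^M\mathbb Ed_{n,k}\le m_{M-k+1}+\dots+m_M\le kM|\tilde\lambda_1| .
$$

Thus $\frac1M\sum_{n=1}^M\mathbb ED_n\le2|\tilde\lambda_1|$ for every $M$, and so $\liminf_n\mathbb ED_n<\infty$. By Fatou's lemma, $\liminf_nD_n(\omega)<\infty$ for a.e. $\omega$.

Fix such an $\omega$, and a constant $C$ with $D_n(\omega)\le C$ for infinitely many $n$. For each of these $n$ choose a unit vector $u_n\in X^+$ with $\|U_{\theta_{-n}\omega}(n)u_n\|\ge\frac12\|U_{\theta_{-n}\omega}(n)\|$, and let

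$$
v_n(t):=\frac{U_{\theta_{-n}\omega}(n+t)u_n}{\|U_{\theta_{-n}\omega}(n)u_n\|},\qquad t\ge-n .
$$

Then $\|v_n(0)\|=1$ and $\|v_n(-k)\|\le2\exp(2^kC)$ for $1\le k\le n$. For each fixed $k\ge0$, the vectors $v_n(-k)=U_{\theta_{-k-1}\omega}(1)v_n(-k-1)$, $n>k$, therefore lie in a compact set.

Along a diagonal subsequence, $v_n(-k)$ converges to some $v(-k)\in X^+$ for every $k\ge0$. The formula $v(t):=U_{\theta_{-k}\omega}(t+k)v(-k)$, $t\ge-k$, does not depend on $k$ and defines the required orbit. □

*Proof of Theorem 2.2* Apply Lemma 2.1 to $\ln\|U_\omega(t)\|$ and to $\ln q_t-1$. As $t\to\infty$,

$$
\frac{\ln\|U_\omega(t)\|}t\to\tilde\lambda_1,\qquad \frac{\ln q_t(\omega)}t\to-\sigma_0,\qquad\frac{\ln q_t(\theta_{-t}\omega)}t\to-\sigma_0 . \tag{2.2}
$$

*Step 1: the vector $w$.* Let $S_t(\omega)$ be the set of unit vectors in $U_{\theta_{-t}\omega}(t)X^+$. These sets are nonempty and decrease as $t$ grows. If $x,y\in S_t(\omega)$, Lemma 2.2 gives $c\ge0$ with $\|x-cy\|\le q:=q_t(\theta_{-t}\omega)$. Then $|1-c|\le q$, so $\|x-y\|\le2q$.

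By (2.2), the closures of the sets $S_t(\omega)$ shrink to a single unit vector $w(\omega)\in X^+$. It is measurable, being the limit of the normalized vectors $U_{\theta_{-n}\omega}(n)\mathbf e$.

The map $x\mapsto U_\omega(s)x/\|U_\omega(s)x\|$ is continuous on $X^+\setminus\{0\}$ and sends $S_t(\omega)$ into $S_{t+s}(\theta_s\omega)$. Hence it sends $w(\omega)$ to $w(\theta_s\omega)$, which is (i) for $w$.

If $v$ is as in (ii), then $v(s)/\|v(s)\|$ lies in $S_t(\theta_s\omega)$ for all $t$, so it equals $w(\theta_s\omega)$. Together with (i), this gives (ii) for $v$.

*Step 2: the exponent.* Let $u\in X^+$ and $v\in X^+\setminus\{0\}$. Since $\beta(\omega,u)\le\|U_\omega(T)\|\|u\|$, assumption (H3) yields

$$
U_\omega(t)u\le C(\omega,v)\,\|u\|\,U_\omega(t)v\quad(t\ge T),\qquad C(\omega,v):=\frac{\varkappa(\omega)\|U_\omega(T)\|}{\beta(\omega,v)} . \tag{2.3}
$$

Hence

$$
\|U_\omega(t)v\|/\|v\|\le\|U_\omega(t)\|\le C(\omega,v)\,\|U_\omega(t)v\|\qquad(t\ge T), \tag{2.4}
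$$

and (iv) follows from (2.2). The family $f_t:=\ln\rho_t$ is additive and at most $I_tg$. So Lemma 2.1 and (iv) give (iii) for $\rho$.

*Step 3: the functional.* Fix $\omega$, and write $w=w(\omega)$ and $C=C(\omega,w)$. Let $u\in X^+$ and $t\ge T$. By Lemma 2.2 and (2.3), there is $c_t\ge0$ with

$$
c_t\,U_\omega(t)w\le U_\omega(t)u\le(c_t+\varepsilon_t)\,U_\omega(t)w,\qquad\varepsilon_t:=Cq_t(\omega)\|u\| .
$$

These inequalities persist at times $s\ge t$, so $\|U_\omega(s)u\|/\rho_s(\omega)\in[c_t,c_t+\varepsilon_t]$. Since $\varepsilon_t\to0$, the limit

$$
\ell_\omega(u):=\lim_{s\to\infty}\frac{\|U_\omega(s)u\|}{\rho_s(\omega)}\qquad(u\in X^+) \tag{2.5}
$$

exists, and it lies in each of these intervals. For arbitrary $u$ put $\ell_\omega(u):=\ell_\omega(u^+)-\ell_\omega(u^-)$. Then

$$
\big|U_\omega(t)\big(u-\ell_\omega(u)w\big)\big|\le2Cq_t(\omega)\,\|u\|\,U_\omega(t)w\qquad(u\in X,\ t\ge T). \tag{2.6}
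$$

In particular, $\ell_\omega(u)$ is the only number $c$ with $\|U_\omega(t)(u-cw)\|=o(\rho_t(\omega))$, so $\ell_\omega$ is linear. By (2.4) and (2.5), it is bounded and is strictly positive on $X^+\setminus\{0\}$. Also $\ell_\omega(w)=1$. The numbers $\ell_\omega(u)$ are measurable in $\omega$, and by separability so is $\|\ell_\omega\|$. Define $w^*(\omega):=\ell_\omega/\|\ell_\omega\|$.

*Step 4: the dual statements.* From (2.5) and $\rho_{t+s}(\omega)=\rho_t(\omega)\rho_s(\theta_t\omega)$ we get

$$
\ell_{\theta_t\omega}\circ U_\omega(t)=\rho_t(\omega)\,\ell_\omega . \tag{2.7}
$$

This proves (i) for $w^*$, with

$$
f^*_t(\omega):=\ln\rho^*_t(\theta_t\omega)=f_t(\omega)+\ln\|\ell_\omega\|-\ln\|\ell_{\theta_t\omega}\|\qquad(t\ge0). \tag{2.8}
$$

The family $f^*_t$ is additive, and $f^*_t(\omega)\le\ln\|U_\omega(t)\|\le I_tg(\omega)$. By Lemma 2.1, both limits for $\rho^*$ in (iii) exist and equal $\mathbb E\ln\rho_1^*$. By stationarity, $\frac1n\ln\|\ell_{\theta_n\omega}\|\to0$ in measure, hence a.e. along a subsequence. So (2.8) shows that these limits equal $\tilde\lambda_1$, also when $\tilde\lambda_1=-\infty$.

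Finally, let $v^*$ be as in (ii). Then $v^*(0)=v^*(-t)\circ U_\omega(t)$ for $t\ge0$. Applying the positive functional $v^*(-t)$ to (2.6), we obtain

$$
\big|\langle u-\ell_\omega(u)w,v^*(0)\rangle\big|\le2Cq_t(\omega)\|u\|\,\langle w,v^*(0)\rangle\longrightarrow0 .
$$

Thus $v^*(0)$ is a positive multiple of $w^*(\omega)$. In the same way $v^*(s)$ is a positive multiple of $w^*(\theta_{-s}\omega)$, and (i) gives (ii) for $v^*$. □

*Proof of Theorem 2.3* Part (i) follows from $\ell_\omega(w(\omega))=1$, the strict positivity of $\ell_\omega$, and (2.7).

We have $\tilde P(\omega)u=u-\ell_\omega(u)w(\omega)$. This is measurable in $\omega$, and $1\le\|\tilde P(\omega)\|\le2\|\ell_\omega\|$. By (2.8), for $t\ge0$,

$$
\ln\frac{\|\ell_{\theta_t\omega}\|}{\|\ell_\omega\|}=(f_t-f^*_t)(\omega),\qquad
\ln\frac{\|\ell_{\theta_{-t}\omega}\|}{\|\ell_\omega\|}=(f^*_t-f_t)(\theta_{-t}\omega).
$$

Both right-hand sides are $o(t)$, because the limits in Theorem 2.2(iii) are equal and finite. This proves (ii).

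By (2.6), $\|U_\omega(t)u\|/\rho_t(\omega)\to|\ell_\omega(u)|$, which gives (iii).

The family $\ln\|U_\omega(t)|_{\tilde F_1(\omega)}\|$ is subadditive and at most $I_tg$. It is measurable, since the norm can be computed on the nonzero vectors $\tilde P(\omega)u_j$, where $(u_j)$ is dense in $X$. By Lemma 2.1 it has a constant growth rate $\tilde\lambda_2\in[-\infty,\infty)$. By (2.6),

$$
\|U_\omega(t)|_{\tilde F_1(\omega)}\|\le2Cq_t(\omega)\rho_t(\omega)\qquad(t\ge T).
$$

Hence $\tilde\lambda_2\le\tilde\lambda_1-\sigma_0$, and (iv) holds with $\tilde\sigma:=\tilde\lambda_1-\tilde\lambda_2$. □

## 3 Linear Random Parabolic Equations

In this section $X=L_2(D)$, identified with its dual, and we consider (1.1)+(1.2). The assumptions carry the labels they have in [14].

### 3.1 Measurable Linear Skew-Product Semiflows

The following are assumed throughout the section.

**(PA0)** (Domain) *$D\subset\mathbb R^N$ is a bounded Lipschitz domain.*

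**(PA1)** (Measurability) *All coefficients are jointly measurable in $(\omega,x)$, and $d_0\ge0$.*

**(PA2)** (Bounds) *Evaluated at $(\theta_t\omega,x)$, the coefficients $a_{ij},a_i,b_i,d_0$ are essentially bounded in $(t,x)$, uniformly in $\omega$. There are measurable functions $c_0^{(-)}\le0\le c_0^{(+)}$ on $\Omega$, continuous along orbits, with $c_0^{(-)}(\omega)\le c_0(\omega,x)\le c_0^{(+)}(\omega)$.*

**(PA3)** (Ellipticity) *There is $\alpha_0>0$ such that, for each $\omega$ and a.e. $(t,x)$, the matrix $(a_{ij}(\theta_t\omega,x))$ is symmetric with eigenvalues at least $\alpha_0$.*

Let $V=H^1_0(D)$ in the Dirichlet case and $V=H^1(D)$ in the Robin case. Put

$$
Q_\omega(u,v):=\int_D\big((a_{ij}\partial_ju+a_iu)\partial_iv-(b_i\partial_iu+c_0u)v\big)\,dx+\int_{\partial D}d_0uv,
$$

omitting the last term in the Dirichlet case. A weak solution is a function $u\in L_{2,\mathrm{loc}}([0,\infty);V)\cap C([0,\infty);X)$ with $\dot u+Q_{\theta_t\omega}(u,\cdot)=0$ in $V^*$.

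The forms $Q_{\theta_t\omega}$ are essentially bounded on bounded time intervals. By Young's inequality there is a constant $\gamma\ge0$ such that, for each $\omega$ and a.e. $t$,

$$
Q_{\theta_t\omega}(u,u)\ge\frac{\alpha_0}2\|\nabla u\|^2-g(\theta_t\omega)\|u\|^2,\qquad g:=\gamma+c_0^{(+)} . \tag{3.1}
$$

We use two classical facts about such deterministic problems; see [4, Chapter XVIII] and [12, Chapter 2].

- *Lions' theorem.* For each $u_0\in X$ there is a unique weak solution with $u(0)=u_0$. It satisfies $\frac{d}{dt}\|u\|^2=-2Q_{\theta_t\omega}(u,u)$, and its Galerkin approximations converge to it weakly in $X$ at each time.
- *The weak maximum principle.* A solution with nonnegative initial value and a nonnegative, locally square integrable source term is nonnegative. This follows from (3.1) by testing with $u^-$.

Write $U_\omega(t)u_0:=u(t)$, and let $U^0_\omega(t)$ be the corresponding operator for $c_0\equiv0$.

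**Proposition 3.1** (Positivity, growth, compactness, comparison) *The operators $U_\omega(t)$ form a measurable linear skew-product semiflow satisfying* (H1) *and $\ln\|U_\omega(t)\|\le I_tg(\omega)<\infty$. Each $U_\omega(1)$ is compact, and for $u_0\in X^+$,*

$$
e^{I_tc_0^{(-)}(\omega)}\,U^0_\omega(t)u_0\le U_\omega(t)u_0\le e^{I_tc_0^{(+)}(\omega)}\,U^0_\omega(t)u_0 . \tag{3.2}
$$

*Proof* Uniqueness gives the cocycle identity, and the maximum principle gives (H1). The energy identity and (3.1) give the norm bound, and hence continuity in $(t,u_0)$.

The Galerkin approximations in a fixed basis solve linear ordinary differential equations with jointly measurable coefficients. By successive approximation they are measurable in $\omega$. So $U_\omega(t)u_0$ is weakly measurable, and therefore measurable, since $X$ is separable.

By the energy identity, the solutions with $\|u_0\|\le1$ are bounded in $L_2(0,1;V)$, and their derivatives are bounded in $L_2(0,1;V^*)$. Since $V$ is compactly embedded in $X$, the Aubin–Lions lemma shows that they form a relatively compact subset of $L_2(0,1;X)$. Every solution satisfies $\|u(1)\|\le e^{I_1g(\omega)}\|u(s)\|$ for $s\in[0,1]$, and so $\|u(1)\|\le e^{I_1g(\omega)}\|u\|_{L_2(0,1;X)}$. Applied to differences of solutions, this shows that $U_\omega(1)$ is compact.

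Denote the three members of (3.2) by $z_-$, $u$ and $z_+$. The functions $z_\pm\ge0$ solve the problem with $c_0$ replaced by $c_0^{(\pm)}$. Hence $z_+-u$ and $u-z_-$ solve the original problem with zero initial value and with the nonnegative sources $(c_0^{(+)}-c_0)z_+$ and $(c_0-c_0^{(-)})z_-$, respectively. The maximum principle gives (3.2). □

### 3.2 Generalized Floquet Subspaces, Lyapunov Exponent, and Exponential Separation

Of the remaining assumptions of [14] we need only the following. The first is the half of (PA5) that does not concern the adjoint problem.

**(PA5′)** (Focusing) *There are a unit vector $\mathbf e\in X^+$ and constants $\tilde\varkappa\ge1$, $\tilde\nu>0$ such that, for all $\omega$ and $u_0\in X^+\setminus\{0\}$,*

$$
\tilde\beta(\omega,u_0)\,\mathbf e\le U^0_\omega(1)u_0\le\tilde\varkappa\,\tilde\beta(\omega,u_0)\,\mathbf e
$$

*for some $\tilde\beta(\omega,u_0)>0$, with $\tilde\beta(\omega,\mathbf e)\ge\tilde\nu$.*

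**(PA6)** (Zero order term) *Conditions* (i), (iii) *and* (iv) *require, respectively, the integrability of*

$$
I_1c_0^{(+)},\qquad I_1\big(c_0^{(+)}-c_0^{(-)}\big),\qquad I_1c_0^{(-)} .
$$

**Theorem 3.1** (Entire positive solution) *Assume* (PA6)(i) *and $\limsup_{t\to\infty}\frac1t\ln\|U_\omega(t)\|>-\infty$ a.e. Then for a.e. $\omega$ the problem* (1.1)+(1.2) *has a nontrivial entire positive solution.*

**Theorem 3.2** (Generalized principal Floquet subspaces and Lyapunov exponent) *Assume* (PA5′) *and* (PA6)(i). *Then all conclusions of Theorem 2.2 hold, and both $w$ and $w^*$ are measurable maps into $L_2(D)^+$. If* (PA6)(iv) *also holds, then $\tilde\lambda_1>-\infty$.*

**Theorem 3.3** (Generalized exponential separation) *Assume* (PA5′) *and* (PA6)(i), (iii). *Then all conclusions of Theorem 2.3 hold.*

*Proof of Theorems 3.1–3.3* By (PA6)(i), the function $g$ in (3.1) is integrable. So Proposition 3.1 gives (H1), (H2) and compactness, and Theorem 3.1 follows from Theorem 2.1.

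By (3.2) and (PA5′), assumption (H3) holds with $T=1$ and

$$
\beta=\tilde\beta\,e^{I_1c_0^{(-)}},\qquad\varkappa=\tilde\varkappa\,e^{I_1(c_0^{(+)}-c_0^{(-)})} .
$$

Thus Theorem 2.2 applies. The map $w^*$ is weakly measurable with values in the separable space $L_2(D)$, hence measurable.

Iterating $U_\omega(1)\mathbf e\ge\tilde\nu\,e^{I_1c_0^{(-)}(\omega)}\mathbf e$ gives $\ln\|U_\omega(n)\|\ge n\ln\tilde\nu+I_nc_0^{(-)}(\omega)$. By (2.1),

$$
\tilde\lambda_1\ge\ln\tilde\nu+\mathbb E\,c_0^{(-)},
$$

and the right-hand side is finite under (PA6)(iv). This proves Theorem 3.2.

Finally, (PA6)(i) and (iii) imply (PA6)(iv). So $\tilde\lambda_1>-\infty$ in Theorem 3.3, and Theorem 2.3 applies. □

*Remark 3.1* The statements in [14] have further hypotheses: the convergence condition (PA4), the adjoint half of (PA5), the moment condition (PA6)(ii) in Theorem 3.2, and injectivity in Theorem 3.1. None of them was used. Focusing for $U^0$ is a hypothesis both here and there. Sufficient conditions for it are a separate matter, treated in [14, Proposition 3.10].

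## 4 Systems of Linear Random Delay Differential Equations

We now consider (1.3) with $N\ge2$, $A=(a_{ij})$ and $B=(b_{ij})$. The space is $X=C([-1,0],\mathbb R^N)$, normed by the maximum of the Euclidean norm. If $u$ is the solution with initial function $u_0$, then $(U_\omega(t)u_0)(\tau):=u(t+\tau)$ for $\tau\in[-1,0]$. We write $\mathbf 1$ for the vector $(1,\dots,1)$ and for the corresponding constant function.

The following are assumed throughout the section.

**(OA0)** (Measurability) *$A$ and $B$ are measurable, and continuous along every orbit.*

**(OA1)** (Cooperativity) *$a_{ij}\ge0$ for $i\ne j$, and $b_{ij}\ge0$ for all $i,j$.*

**(OA2)** (Integrability) *The nonnegative functions $a:=\max_{i,j}a_{ij}$ and $b:=\max_{i,j}b_{ij}$ are integrable.*

The next two assumptions are alternatives. In [14] each also has a part (ii), a moment condition that we do not need. In both, $\underline\delta:\Omega\to(0,\infty)$ is a measurable function, and

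$$
\underline a(\omega):=\inf\Big\{\exp\int_{k+s}^{k+t}a_{ii}(\theta_\tau\omega)\,d\tau:\ 1\le i\le N,\ \ 0\le s<t\le1,\ \ k=0,\dots,N+1\Big\}\in(0,1].
$$

**(OA3)** (Irreducibility)

(i) *For each $\omega$ and $i$ there is an ordering $j_0=i,j_1,\dots,j_{N-1}$ of $\{1,\dots,N\}$ such that $b_{j_{l+1}j_l}(\theta_t\omega)\ge\underline\delta(\omega)$ for $0\le t\le N+2$ and $0\le l\le N-2$.*

(iii) *The function $\ln^-\min\{\underline a^{\,p}\underline\delta^{\,k}/k!:\ p\in\{N+2,N+3\},\ 1\le k\le N\}$ is integrable.*

**(OA4)** (Positivity)

(i) *$b_{ij}(\theta_t\omega)\ge\underline\delta(\omega)$ for all $\omega$, all $i\ne j$ and $0\le t\le2$.*

(iii) *The function $\ln^-(\underline a^{\,2}\underline\delta)$ is integrable.*

**Theorem 4.1** (Entire positive solution) *If $\lim_{t\to\infty}\frac1t\ln\|U_\omega(t)\|>-\infty$ a.e., then for a.e. $\omega$ the system* (1.3) *has a nontrivial entire positive solution.*

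**Theorem 4.2** (Generalized principal Floquet subspaces and Lyapunov exponent)

(1) *Assume* (OA3)(i) *or* (OA4)(i). *Then all conclusions of Theorem 2.2 hold.*

(2) *Assume* (OA3)(i), (iii) *or* (OA4)(i), (iii). *Then $\tilde\lambda_1>-\infty$, and all conclusions of Theorem 2.3 hold as well.*

We first prove two propositions. Put $T:=N+2$, and let $K=K(\omega)$ be the maximum of $|a_{ii}(\theta_t\omega)|$ over all $i$ and $t\in[0,T]$. It is measurable by (OA0). If $u$ solves (1.3), then $y(t):=e^{Kt}u(t)$ solves

$$
y'(t)=\big(A(\theta_t\omega)+K\,\mathrm{Id}\big)y(t)+e^KB(\theta_t\omega)\,y(t-1), \tag{4.1}
$$

and both matrices in (4.1) have nonnegative entries for $t\in[0,T]$.

**Proposition 4.1** (Positivity, growth, compactness) *The operators $U_\omega(t)$ form a measurable linear skew-product semiflow satisfying* (H1) *and* (H2), *and each $U_\omega(1)$ is compact. If $u_0\in X^+$, every coordinate of $y$ is nonnegative and nondecreasing on $[0,T]$.*

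*Proof* Solutions are unique, depend continuously on $u_0$, and are locally uniform limits of successive approximations. The approximations are measurable in $\omega$ at each time, and point evaluations generate the Borel $\sigma$-algebra of $X$. So we have a measurable semiflow.

Let $u_0\in X^+$. The successive approximations for (4.1) are nonnegative on $[0,T]$. Hence $y\ge0$, and then $y'\ge0$, on that interval. With the cocycle identity this gives (H1).

Let $J$ be the matrix all of whose entries are $1$. For $t\ge0$,

$$
0\le u(t)\le u(0)+\int_0^t\big(a(\theta_\tau\omega)Ju(\tau)+b(\theta_\tau\omega)Ju(\tau-1)\big)\,d\tau .
$$

Since $\|J\|=N$, with $g:=N(a+b)$ we get

$$
\|U_\omega(t)u_0\|\le\|u_0\|+\int_0^tg(\theta_\tau\omega)\,\|U_\omega(\tau)u_0\|\,d\tau .
$$

Gronwall's inequality gives (H2).

For fixed $\omega$ and $\|u_0\|\le1$, both $u$ and $u'$ are uniformly bounded on $[0,1]$. So $U_\omega(1)$ is compact by the Arzelà–Ascoli theorem. □

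**Proposition 4.2** (Focusing) *Each of* (OA3)(i) *and* (OA4)(i) *implies* (H3), *with $T=N+2$ and $\mathbf e=\mathbf 1/\sqrt N$.*

*Proof* Condition (OA4)(i) implies (OA3)(i), with $\min_{k=0,\dots,N}\underline\delta(\theta_k\omega)$ in place of $\underline\delta(\omega)$. So assume (OA3)(i).

Let $u_0\in X^+\setminus\{0\}$, and let $m=y_i(1)$ be the largest coordinate of $y(1)$. On $[0,1]$ we have $0\le u\le y\le m\mathbf 1$. If $m$ were zero, (1.3) would give $B(\theta_t\omega)u_0(t-1)=0$ on $[0,1]$. Every column of $B(\theta_t\omega)$ has a positive entry, so this would force $u_0=0$. Thus $m>0$. From $U_\omega(1)u_0\le m\mathbf 1$ we get

$$
U_\omega(T)u_0\le m\,\|U_{\theta_1\omega}(T-1)\mathbf 1\|\,\mathbf 1 . \tag{4.2}
$$

Take the ordering $j_0=i,\dots,j_{N-1}$ from (OA3)(i). Put $t_l:=1+l(1+1/N)$ and $\eta:=\min\{1,\underline\delta(\omega)/N\}$, and note that $t_{N-1}<T-1$. By (4.1) and the monotonicity of $y$,

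$$
y_{j_{l+1}}(t_{l+1})\ge\underline\delta(\omega)\int_{t_l+1}^{t_{l+1}}y_{j_l}(\tau-1)\,d\tau\ge\eta\,y_{j_l}(t_l)\qquad(0\le l\le N-2).
$$

Hence $y\ge\eta^{N-1}m\mathbf 1$ on $[T-1,T]$, and so

$$
U_\omega(T)u_0\ge m\,e^{-KT}\eta^{N-1}\,\mathbf 1 . \tag{4.3}
$$

The ratio of the constants in (4.2) and (4.3) is measurable in $\omega$ and independent of $u_0$. We take it as $\varkappa(\omega)$. □

*Proof of Theorem 4.1* Combine Proposition 4.1 with Theorem 2.1. □

*Proof of Theorem 4.2* Part (1) follows from Propositions 4.1 and 4.2 and Theorem 2.2.

For (2), either version of (iii) makes $\ln^-(\underline a^{\,p}\underline\delta)$ integrable, with $p=N+2$ or $p=2$. Since $\ln\underline\delta\le\underline\delta\le b$, we have

$$
p\ln\underline a\ge-\ln^-(\underline a^{\,p}\underline\delta)-b,
$$

so $\mathbb E\ln\underline a>-\infty$. The solution with $u_0\equiv(1,0,\dots,0)$ satisfies $u_1'\ge a_{11}(\theta_t\omega)u_1$. Therefore

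$$
\|U_\omega(n)\|\ge u_1(n)\ge\prod_{k=0}^{n-1}\underline a(\theta_k\omega).
$$

By (2.1), $\tilde\lambda_1\ge\mathbb E\ln\underline a>-\infty$, and Theorem 2.3 applies. □

*Remark 4.1* Under (OA4), focusing is asserted in [14, Proposition 4.5(2)] already at time $2$. That time is too short, which is why we use $N+2$ in both cases. Take $N=2$, $A=0$, $B=J$ and $u_0=(\varphi,0)$, where $\varphi\ge0$, $\varphi(0)=1$ and $\int_{-1}^0\varphi=\varepsilon$. Then $(U_\omega(2)u_0)(-1)=(1+\varepsilon,\varepsilon)$, and the ratio of these coordinates is unbounded as $\varepsilon\to0$. As the proof above shows, the statement of [14, Theorem 4.2] is unaffected.

*Remark 4.2* Theorem 4.1 does not need the nonsingularity of $B$ assumed in [14]. The exponential separation in Theorem 4.2(2) is not obtained there, because the dual of $C([-1,0],\mathbb R^N)$ is not separable. Step 3 of the proof of Theorem 2.2 makes no use of separability of the dual. Exponential separation for random delay equations was later studied in [8, 11], in a setting that also allows positive initial functions to be annihilated.

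## References

1. Aliprantis, C.D., Border, K.C.: *Infinite Dimensional Analysis*, 3rd edn. Springer, Berlin (2006)
2. Arnold, L., Gundlach, V.M., Demetrius, L.: Evolutionary formalism for products of positive random matrices. Ann. Appl. Probab. **4**, 859–901 (1994)
3. Bansaye, V., Cloez, B., Gabriel, P.: Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions. Acta Appl. Math. **166**, 29–72 (2020)
4. Dautray, R., Lions, J.-L.: *Mathematical Analysis and Numerical Methods for Science and Technology*, vol. 5. Springer, Berlin (1992)
5. Hennion, H.: Limit theorems for products of positive random matrices. Ann. Probab. **25**, 1545–1587 (1997)
6. Húska, J., Poláčik, P., Safonov, M.V.: Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations. Ann. Inst. H. Poincaré Anal. Non Linéaire **24**, 711–739 (2007)
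7. Karlsson, A., Margulis, G.A.: A multiplicative ergodic theorem and nonpositively curved spaces. Commun. Math. Phys. **208**, 107–123 (1999)
8. Kryspin, M., Mierczyński, J., Novo, S., Obaya, R.: Two dynamical approaches to the notion of exponential separation for random systems of delay differential equations. arXiv:2305.17990
9. Lian, Z., Lu, K.: Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space. Mem. Am. Math. Soc. **206**, no. 967 (2010)
10. Ligonnière, M.: Ergodic behavior of products of random positive operators. arXiv:2312.12088
11. Mierczyński, J., Novo, S., Obaya, R.: Principal Floquet subspaces and exponential separations of type II with applications to random delay differential equations. Discrete Contin. Dyn. Syst. **38** (2018). arXiv:1705.01319
12. Mierczyński, J., Shen, W.: *Spectral Theory for Random and Nonautonomous Parabolic Equations and Applications*. Chapman & Hall/CRC, Boca Raton (2008)
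13. Mierczyński, J., Shen, W.: Principal Lyapunov exponents and principal Floquet spaces of positive random dynamical systems. I. General theory. Trans. Am. Math. Soc. **365**, 5329–5365 (2013)
14. Mierczyński, J., Shen, W.: Principal Lyapunov exponents and principal Floquet spaces of positive random dynamical systems. III. Parabolic equations and delay systems. J. Dyn. Differ. Equ. **28** (2016). arXiv:1411.1893
15. Rosati, T.C.: Synchronization for KPZ. arXiv:1907.06278
16. Walters, P.: *An Introduction to Ergodic Theory*. Springer, New York (1982)
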